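# SU(N) Structure Factors of the Confederate Flag Model Beyond the Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N>2$, the dynamical structure factors of the SU(N) confederate flag model have been known only on two chains. We obtain them on four chains, for every $N$ and every transverse momentum, and more generally for $k$ chains coupled equally to $k$ others. The line shapes are exact up to explicit multi-spinon thresholds. The gapless singlet sector turns some square-root edges of the ladder into power laws with $N$-dependent exponents. At $N=\infty$ we solve the model on any even number $L$ of chains, including the two-dimensional limit. For $L\ge6$ the chains pair spontaneously, and the spinons have no transverse dispersion.

## I. Introduction

Frustration can remove the interaction that confines the spinons of weakly coupled antiferromagnetic chains. What remains is a marginally relevant coupling of currents, which gives the spinons a mass. Allen, Essler and Nersesyan studied this mechanism on a ladder [1], and Nersesyan and Tsvelik extended it to many chains in the confederate flag model [2]. For spin 1/2 the four chain model has also been analyzed [2], and Smirnov and Tsvelik found the threshold behavior of its staggered susceptibility [3].

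Bhaseen and Tsvelik generalized the field theory to SU(N) and computed the structure factors of the ladder [4]. They observed that four chains are described by an integrable level two model together with parafermions, but left its correlation functions open. Multiparticle form factors have since been constructed for the level one SU(N) model [5], and form factors at higher level are known for SU(2) [6]. We know of no structure factors at higher level for $N>2$, and of no large-$N$ solution of the two-dimensional model.

In this paper we supply both. The finite-$N$ results are Eqs. (9), (11) and (14). Equation (9) has no undetermined constant, and the other two have one overall amplitude each. They are exact in the usual sense of the form factor bootstrap, which takes as input the published S-matrix and the form factor axioms. The large-$N$ results, Eqs. (18) and (19), do not use integrability.

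Section II defines the model and separates its massive and gapless parts. Section III contains the structure factors at finite $N$. Section IV treats any number of chains at large $N$, and section V concludes. The scattering amplitudes and form factors are derived in the appendix.

## II. Model

We take $L=2k$ chains and set the spin velocity to one. Chain $j$ carries an $\widehat{\rm su}(N)_1$ Wess–Zumino–Novikov–Witten (WZNW) model, with currents ${\bf J}_j,\bar{\bf J}_j$ and a matrix field $g_j$ of dimension $\Delta=1-1/N$. The Hamiltonian density is

$$
\mathcal H=\sum_j\mathcal H_j^{\rm WZNW}+\lambda\sum_{\langle jl\rangle}\left({\bf J}_j\cdot\bar{\bf J}_l+\bar{\bf J}_j\cdot{\bf J}_l\right),\qquad\lambda>0, \tag{1}
$$

where each bond joins an odd chain to an even one. As in Refs. [2,4], we regard this field theory, in its scaling limit, as the definition of the model. We do not address the tuning needed to reach it from a lattice [7].

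Two geometries will be considered. In the *ring*, each chain is coupled to its neighbors. In the *complete* geometry, each odd chain is coupled to every even chain. They coincide for the ladder ($k=1$) and for four chains ($k=2$).

The smooth and staggered magnetizations are ${\bf M}_j={\bf J}_j+\bar{\bf J}_j$ and $N_j^a={\rm tr}(t^ag_j)$, with ${\rm tr}\,t^at^b=\delta^{ab}/2$. The structure factor per chain is

$$
S(\omega,q\sim0,q_\perp)=\frac1L\sum_{j,l}e^{-iq_\perp(j-l)}\int dt\,dx\,e^{i\omega t-iqx}\langle M^a_j(t,x)M^a_l(0,0)\rangle, \tag{2}
$$

with no sum over $a$. For $S(\omega,q\sim\pi,q_\perp)$ we use $\langle N_j^aN_l^{a\dagger}\rangle$ and measure $q$ from $\pi$. Throughout, $\omega>0$ and $s^2=\omega^2-q^2$.

The Hamiltonian is invariant under $g_j\to e^{2\pi i/N}g_j$ on each chain separately. Unless stated otherwise, we use the infinite-length limit of a ground state that respects these symmetries. Then $\langle N_j^aN_l^{a\dagger}\rangle=0$ for $j\ne l$, so the staggered structure factor does not depend on $q_\perp$.

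Equation (1) is a sum of two commuting parity sectors [1,2]. The sector $\mathcal H_+$ contains ${\bf J}_j$ on the odd chains and $\bar{\bf J}_l$ on the even ones. In the complete geometry its interaction involves only the level $k$ currents ${\bf J}=\sum_{j\,\rm odd}{\bf J}_j$ and $\bar{\bf J}=\sum_{l\,\rm even}\bar{\bf J}_l$. The coset construction [8] then gives

$$
\mathcal H_+=\mathcal H_{\rm coset}+\left[\widehat{\rm su}(N)_k+\lambda\,{\bf J}\cdot\bar{\bf J}\right]. \tag{3}
$$

The coset $\widehat{\rm su}(N)_1^k/\widehat{\rm su}(N)_k$ stays gapless. For four chains it is the $\mathbb Z_N$ parafermion theory. The bracket, which we call the level $k$ Thirring model, is integrable and has a gap $m$.

We also need the operators of individual chains. Let ${\bf K}_j={\bf J}_j-{\bf J}/k$, and let $\ell_j$ be the chiral factor of $g_j$ belonging to this sector. The central terms cancel in the operator product of ${\bf J}$ with ${\bf K}_j$, so ${\bf K}_j$ is a level $k$ primary in the adjoint representation. Likewise $\ell_j$ is a primary in the fundamental $\Box$. Hence

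$$
{\bf K}_j=\Phi_{\rm adj}\,\psi_j,\qquad \ell_j=\Phi_\Box\,\sigma_j, \tag{4}
$$

where $\psi_j$ and $\sigma_j$ are coset primaries. Denote the chiral weights of $\Phi_{\rm adj},\psi_j,\Phi_\Box,\sigma_j$ by $h,\eta,\delta/2,\gamma/2$. The Sugawara formula, with $h+\eta=1$ and $\delta+\gamma=\Delta$, gives

$$
h=\frac N{N+k},\quad \eta=\frac k{N+k},\quad \delta=\frac{N^2-1}{N(N+k)},\quad \gamma=\frac{(N-1)(k-1)}{N(N+k)}. \tag{5}
$$

The interaction does not act on the coset, which remains in its conformal vacuum. With $z$ the Euclidean complex coordinate, the two-point functions are therefore

$$
\langle K_j^aK_l^a\rangle\propto\Big(\delta_{jl}-\frac1k\Big)\frac{\langle\Phi_{\rm adj}\Phi_{\rm adj}\rangle}{z^{2\eta}},\qquad
\langle\ell_j\ell_j^\dagger\rangle\propto\frac{\langle\Phi_\Box\Phi_\Box^\dagger\rangle}{z^{\gamma}}. \tag{6}
$$

The correlators of ${\bf K}_j$ with ${\bf J}$, $\bar{\bf J}$ or $\bar{\bf K}_l$ vanish, because they contain an unpaired coset primary.

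## III. Dynamical Structure Factor

In this section the geometry is complete, and four chains correspond to $k=2$. The spinons are kinks between degenerate vacua. For a pair of the lightest kinks we write

$$
\theta=\theta_1-\theta_2,\qquad \Theta=\tfrac12(\theta_1+\theta_2),\qquad \mu(\theta)=2m\cosh(\theta/2).
$$

We define $\theta_s>0$ by $\mu(\theta_s)=s$. As shown in the appendix, the smooth results below are exact for $2m<s<s_1$ and the staggered result for $2m<s<s_2$, where

$$
s_1=\begin{cases}4m,&N=2,\\3m,&N=3,\\4m\cos(\pi/N),&N\ge4,\end{cases}\qquad
s_2=\begin{cases}4m,&N=2,\\2m\,[1+\cos(\pi/N)],&N\ge3.\end{cases}
$$

At larger $s$ they are lower bounds, since all further contributions are positive.

The smooth components involve two functions, $f_J$ and $f_K$, which are also derived in the appendix:

$$
f_{J,K}(\theta)=\exp\left\{2\int_0^\infty\frac{dx}x\,\varphi_{J,K}(x)\,\frac{\sin^2[x(i\pi-\theta)/2\pi]}{\sinh x}\right\}, \tag{7}
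$$

$$
\varphi_K(x)=\frac{e^{x(N+k)/N}\sinh^2(x/N)}{\sinh x\,\sinh[x(N+k)/N]},\qquad
\varphi_J(x)=\varphi_K(x)+\frac{\sinh(kx/N)}{\sinh[x(N+k)/N]}. \tag{8}
$$

For $N>2$ both kernels decay exponentially, so $f_{J,K}(0)$ is finite and nonzero. For $N=2$ they tend to one, and $f_{J,K}$ has a simple zero at $\theta=0$.

### A. Smooth Components at $q_\perp=0$ and $\pi$

At $q_\perp=0$ the structure factor measures the Noether charge density $j^0={\bf J}+\bar{\bf J}$ of the two sectors. At $q_\perp=\pi$ it measures the spatial current $j^1$, which in the scaling limit is ${\bf J}-\bar{\bf J}$ up to a sign.

The two-kink amplitudes of $j^0$ and $j^1$ are $m\sinh\Theta\,f_J(\theta)$ and $m\cosh\Theta\,f_J(\theta)$, multiplied by isotopic factors. By Eq. (A8), the squares of these factors sum to $\nu d/2$, where

$$
d=\frac{\sin[\pi k/(N+k)]}{\sin[\pi/(N+k)]},\qquad \nu=\begin{cases}1/2,&N=2,\\1,&N>2.\end{cases}
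$$

Here $d$ is the quantum dimension of the kink, and $\nu$ accounts for the kinks being identical when $N=2$.

The pair has energy $E=\mu\cosh\Theta$ and momentum $P=\mu\sinh\Theta$. For any function $F$,

$$
\int d\theta_1d\theta_2\,\delta(\omega-E)\,\delta(q-P)\,F(\theta)=\frac{2\,[F(\theta_s)+F(-\theta_s)]}{s\sqrt{s^2-4m^2}},
$$

with $\sinh\Theta=q/s$ and $\cosh\Theta=\omega/s$. Adding the two sectors and dividing by $L=2k$, we obtain

$$
\boxed{\begin{aligned}
S(\omega,q\sim0,0)&=\frac{2\nu d}{k}\,\frac{m^2q^2\,|f_J(\theta_s)|^2}{s^3\sqrt{s^2-4m^2}},\\
S(\omega,q\sim0,\pi)&=\frac{2\nu d}{k}\,\frac{m^2\omega^2\,|f_J(\theta_s)|^2}{s^3\sqrt{s^2-4m^2}}.
\end{aligned}} \tag{9}
$$

At every level, therefore, the edge vanishes as a square root for $N=2$ and diverges as an inverse square root for $N>2$.

Two limits check this result. For $k=1$ we have $d=1$ and $\varphi_J=e^{x/N}\sinh(x/N)/\sinh x$, which reproduces the ladder line shape of Ref. [4]. For $N\to\infty$ we have $d\to k$ and $f_J\to1$. The two-kink term then exactly saturates the sum rule $\int ds^2\,S(\omega,q\sim0,0)/q^2=1$, which expresses that each chain has level one at short distances.

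### B. Smooth Components at Other Transverse Momenta

For $k\ge2$ there are further values of $q_\perp$, namely $\pm\pi/2$ on four chains. The factor $e^{iq_\perp j}$ then sums to zero over the odd chains and over the even chains separately, so only ${\bf K}_j$ and $\bar{\bf K}_j$ contribute.

By Eq. (6), the spectral function of ${\bf K}_j$ is a convolution of two factors. The massive factor is the square of the two-kink amplitude of $\Phi_{\rm adj}$, which is proportional to $e^{h\Theta}f_K(\theta)$. In light-cone momenta $p_\pm=\omega\pm q$, the coset factor is $p_+^{2\eta-1}\delta(p_-)$, supported on $p_+>0$. At fixed $\theta$ their convolution is

$$
\int d\Theta\,e^{2h\Theta}\,(p_+-\mu e^{\Theta})^{2\eta-1}\,\delta(p_--\mu e^{-\Theta})
=\frac{p_+^2}{s^4}\,\mu^{2h}(s^2-\mu^2)^{2\eta-1} \tag{10}
$$

for $\mu<s$, where we used $h+\eta=1$. The opposite chirality gives the same expression with $p_-^2$. Hence, for $q_\perp\ne0,\pi$,

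$$
\boxed{S(\omega,q\sim0,q_\perp)=2\eta\,C\,\frac{\omega^2+q^2}{s^4}\int_0^{\theta_s}d\theta\,|f_K(\theta)|^2\,\frac{[m\,\mu(\theta)]^{2h}}{[s^2-\mu^2(\theta)]^{1-2\eta}}} \tag{11}
$$

The dimensionless constant $C$ depends only on $N$ and $k$. We do not determine it at finite $N$.

Near threshold, $s^2-\mu^2\simeq s^2-4m^2-m^2\theta^2$. The edge is therefore

$$
S\propto(s-2m)^{2\eta-1/2}\quad(N>2),\qquad S\propto(s-2m)^{2\eta+1/2}\quad(N=2). \tag{12}
$$

On four chains it vanishes for $N<6$, is a step for $N=6$, and diverges for $N>6$.

### C. Staggered Components

The two chiral factors of $g_j$ lie in opposite parity sectors, and each creates at least one kink. Lorentz covariance fixes the one-kink amplitude of $\Phi_\Box$ to be proportional to $e^{\delta\theta/2}$, as in Refs. [4,9]. Its contribution to $\langle\Phi_\Box\Phi_\Box^\dagger\rangle$ is then $(\bar z/z)^{\delta/2}K_\delta(mr)$, where $r=|z|$ and $K_\delta$ is the modified Bessel function. Multiplying the two sectors and using Eq. (6), we find the two-kink term

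$$
\langle N_j^aN_j^{a\dagger}\rangle\propto r^{-2\gamma}K_\delta^2(mr). \tag{13}
$$

For a Lorentz scalar this correlator is proportional to $\int ds^2\,S(s)K_0(sr)$. We extract $S$ by a Mellin transform, using

$$
\int_0^\infty dr\,r^{2u-1}K_0(sr)=\frac{2^{2u-2}\,\Gamma(u)^2}{s^{2u}},\qquad
\int_0^\infty dr\,r^{2u-1}K_\delta^2(mr)=\frac{\sqrt\pi\,\Gamma(u)\Gamma(u+\delta)\Gamma(u-\delta)}{4m^{2u}\,\Gamma(u+\frac12)}.
$$

With $y=4m^2/s^2$, these give

$$
\int_0^1dy\,y^{u-1}s^2S\propto\frac{\Gamma(u-\gamma)\,\Gamma(u-\gamma+\delta)\,\Gamma(u-\gamma-\delta)}{\Gamma(u)^2\,\Gamma(u-\gamma+\frac12)}.
$$

The right-hand side is the Mellin transform of a Meijer function, so

$$
\boxed{S(\omega,q\sim\pi,q_\perp)\propto\frac1{s^2}\,G^{3,0}_{3,3}\!\left(\frac{4m^2}{s^2}\,\middle|\,\begin{matrix}0,\ 0,\ \frac12-\gamma\\-\gamma,\ \delta-\gamma,\ -\delta-\gamma\end{matrix}\right)} \tag{14}
$$

The ratio of Gamma functions decays as $u^{-2\gamma-1/2}$, which corresponds to the edge $S\propto(s-2m)^{2\gamma-1/2}$.

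The table collects the exponents $a$ in $S\propto(s-2m)^a$ on four chains. The staggered entry for $N=2$ agrees with Ref. [3], where it was found by a different method.

| | $N=2$ | $N=3$ | $N=4$ | $N=6$ | general $N>2$ |
|---|---|---|---|---|---|
| $q\sim0,\ q_\perp=0,\pi$ | $1/2$ | $-1/2$ | $-1/2$ | $-1/2$ | $-1/2$ |
| $q\sim0,\ q_\perp=\pm\pi/2$ | $3/2$ | $3/10$ | $1/6$ | $0$ | $\dfrac{6-N}{2(N+2)}$ |
| $q\sim\pi$ | $-1/4$ | $-7/30$ | $-1/4$ | $-7/24$ | $\dfrac{2(N-1)}{N(N+2)}-\dfrac12$ |

The ladder result needs one correction. In the symmetry-broken vacuum used in Ref. [4], the correlators at $q_\perp=0$ and $\pi$ are $K_\Delta^2\pm K_0^2$. Their two-kink weights are $e^{\Delta\theta}\pm1$. Summing over both roots $\theta=\pm\theta_s$ gives

$$
S\propto\frac{\left[(s+\sqrt{s^2-4m^2})^\Delta\pm(s-\sqrt{s^2-4m^2})^\Delta\right]^2}{s\sqrt{s^2-4m^2}}. \tag{15}
$$

The formulas in the arXiv version of Ref. [4] retain only one root. With both roots, $S(\omega,q\sim\pi,\pi)$ vanishes at threshold as a square root instead of approaching a constant.

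## IV. Any Number of Chains at Large N

No integrable solution is known for the ring with $L\ge6$, but its large-$N$ limit can be found exactly. We take $N\to\infty$ before $L\to\infty$.

Write the currents of one sector in terms of $N$-component chiral fermions $\mathcal L_j$ and $\mathcal R_l$, whose U(1) parts decouple. The Fierz identity gives

$$
{\bf J}_j\cdot\bar{\bf J}_l=-\tfrac12(\mathcal L_j^\dagger\mathcal R_l)(\mathcal R_l^\dagger\mathcal L_j)-\tfrac1{2N}(\mathcal L_j^\dagger\mathcal L_j)(\mathcal R_l^\dagger\mathcal R_l).
$$

We set $\lambda=2\kappa/N$, so that the last term is subleading. The first term is decoupled by a $k\times k$ matrix field $Q_{jl}$, whose entries vanish off the bonds. Integrating out the fermions gives the weight $e^{-NW}$, where

$$
W=\frac1\kappa\int d^2x\,{\rm tr}\,Q^\dagger Q-\ln\det D,\qquad
D=\begin{pmatrix}\partial_\tau+i\partial_x&Q\\Q^\dagger&\partial_\tau-i\partial_x\end{pmatrix}. \tag{16}
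$$

We work in a large space-time volume $V$ and restrict the fermion momenta to the finite set $B$ inside a cutoff disk. The mass $m$ is defined by the gap equation

$$
\frac1\kappa=\frac1V\sum_{p\in B}\frac1{p^2+m^2}.
$$

We first show the following, for any bipartite geometry that admits a dimer covering.

*Among all configurations $Q(\tau,x)$, the real part of $W$ is minimal precisely when $Q=mU$, with $U$ a constant unitary matrix supported on the bonds.*

The argument is in the spirit of the dimerization theorems of Kennedy and Lieb and of Rokhsar [10]. Let $\rho_j$ be the space-time average of $|Q|^2$, summed over the bonds ending on chain $j$. Let $\rho$ be the mean of $\rho_j$ over all $2k$ chains, so that $\int d^2x\,{\rm tr}\,Q^\dagger Q=Vk\rho$.

By Parseval's identity, the column of $D$ labelled by chain $j$ and momentum $p$ has squared norm at most $p^2+\rho_j$. Hadamard's inequality and the concavity of the logarithm give

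$$
\ln|\det D|\le\frac12\sum_j\sum_{p\in B}\ln(p^2+\rho_j)\le k\sum_{p\in B}\ln(p^2+\rho).
$$

Consequently

$$
{\rm Re}\,W\ge k\Big[\frac{V\rho}\kappa-\sum_{p\in B}\ln(p^2+\rho)\Big]. \tag{17}
$$

The right-hand side is strictly convex in $\rho$, with its minimum at $\rho=m^2$. Attaining this minimum requires three conditions.

1. No Fourier component of $Q$ may take a momentum in $B$ outside $B$. Since $B$ is finite, $Q$ must be constant.
2. The columns of $D$ must be orthogonal, so $Q^\dagger Q$ is diagonal.
3. All the $\rho_j$ must equal $m^2$.

Together these give $Q^\dagger Q=m^2$. Conversely, any such constant $Q$ saturates every inequality, and a dimer covering provides one. The weight is positive at these configurations, so they are the dominant saddle points.

For four chains every $U\in{\rm U}(2)$ is allowed. On a ring with $L\ge6$, however, the odd chains $j$ and $j+2$ have exactly one common neighbor. Orthogonality of the corresponding rows of $U$ requires

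$$
U_{j,j+1}\,U^*_{j+2,j+1}=0.
$$

Each even chain therefore has only one nonzero bond, and unitarity makes these bonds a dimer covering. Up to phases,

$$
U\ \text{pairs the chains as}\quad(1,2)(3,4)\cdots\quad\text{or}\quad(2,3)(4,5)\cdots(L,1). \tag{18}
$$

The state with equal amplitudes on all bonds loses by a finite margin. In the continuum, each eigenvalue $\xi$ of $Q^\dagger Q$ contributes the energy density $N\xi[\ln(\xi/m^2)-1]/4\pi$. For uniform bonds and $L\to\infty$ we have $\xi=\rho(1+\cos\phi)$, with $\phi$ uniformly distributed. The average of $(1+\cos\phi)\ln(1+\cos\phi)$ is $1-\ln2$. Minimizing over $\rho$ then gives only $2/e$ of the condensation energy of the paired state.

The two parity sectors choose their coverings independently. Equal choices give decoupled ladders. Opposite choices pair the left movers of every chain with the right movers of the next, in one direction or the other. This is the coupled-wire chiral spin liquid of Ref. [11], and here it arises spontaneously. Fuji and Lecheminant raised this possibility for a different SU(N) array, and competing pairings of Majorana wires have been studied in mean field theory [12].

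The structure factors now follow. Adjoint bilinears cannot mix with the singlet field $Q$, so their correlators are single loops of free fermions of mass $m$. By Eq. (9) with $k=1$ and $f_J=1$, the on-chain and interchain terms of the ladder are

$$
\frac{m^2(q^2\pm\omega^2)}{s^3\sqrt{s^2-4m^2}}.
$$

On the ring, the on-chain loop is unchanged and the loop across a bond is multiplied by $|U_{jl}|^2$. Unitarity gives $\sum_{\langle jl\rangle}|U_{jl}|^2=k$ at every minimum. The staggered correlator is proportional to $K_1^2(mr)$. Thus, for every even $L$ and all $s>2m$,

$$
\boxed{\begin{aligned}
S(\omega,q\sim0,q_\perp)&=\frac{2m^2\left[q^2\cos^2(q_\perp/2)+\omega^2\sin^2(q_\perp/2)\right]}{s^3\sqrt{s^2-4m^2}},\\
S(\omega,q\sim\pi,q_\perp)&\propto\frac{s^2-2m^2}{s\sqrt{s^2-4m^2}}.
\end{aligned}} \tag{19}
$$

The threshold is independent of $q_\perp$.

The paired state has no soft fluctuations on its empty bonds. Relabel the chains so that $U=1$, and write $Q=m+Q_1+iQ_2$ with $Q_{1,2}$ Hermitian. With $p^2=4m^2\sinh^2(\vartheta/2)$, the quadratic kernels of $Q_1$ and $Q_2$ in $W$ are the standard ones [13]:

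$$
\frac{\vartheta\coth(\vartheta/2)}{4\pi},\qquad\frac{\vartheta\tanh(\vartheta/2)}{4\pi}.
$$

For $k\ge3$, a field $\chi$ on an empty bond contributes $|\chi|^2/2$ to each of ${\rm tr}\,Q_1^2$ and ${\rm tr}\,Q_2^2$. Its kernel is therefore $\vartheta\coth\vartheta/4\pi$. This is strictly positive for Euclidean momenta and vanishes at $\vartheta=i\pi/2$. Each empty bond thus carries a singlet bound state of mass $\sqrt2\,m$.

For four chains, Eq. (19) is an independent check on section III.

- Equations (9) and (14) reduce to it as $N\to\infty$.
- In Eq. (11), $2\eta(s^2-\mu^2)^{2\eta-1}\to\delta(s^2-\mu^2)$. This reproduces Eq. (19) at $q_\perp=\pi/2$, with $C\to1$.
- To order $1/N$, Eq. (8) gives $\varphi_J=kx/(N\sinh x)$ and $\varphi_K=0$. This is the required dependence on $k$. Exchange of the matrix $Q$ maps a bilinear with chain matrix $X$ to one with $({\rm tr}X)\,1$. The first vertex correction is therefore $k$ times that of the ladder for ${\bf J}$, and zero for ${\bf K}_j$.

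## V. Conclusions

We have extended the low energy SU(N) structure factors from the ladder to four chains, and to the complete geometry at any level. The components at $q\sim0$ and $q_\perp=0,\pi$ keep the edges of the ladder. All other components radiate gapless singlets and acquire exponents that depend on $N$.

Reference [4] found that the four chain Bethe equations retain a phase $\exp(-\frac{i\pi}2\,{\rm sign}\,\theta)$ at $N=\infty$. Such a phase halves the spacing of the allowed momenta, which is the state counting of two flavors of free fermions. In agreement with this, the spin correlators (19) are those of free fermions.

Four chains are nevertheless special. Their U(2) manifold of saddle points is replaced, for $L\ge6$, by two pairing patterns. A large-$N$ treatment of the two-dimensional model must therefore start from a paired state. Whether the pairing survives down to $N=2$ is open, as are the finite-$N$ amplitudes in Eqs. (11) and (14).

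## Appendix: The Level $k$ Thirring Model

### 1. Excitations

We use the known solution of the model [14–16]. Its vacua $\alpha$ are the integrable weights at level $k$, with quantum dimensions $d_\alpha$. The kinks of rank $r=1,\dots,N-1$ transform in the $r$-th fundamental representation and have masses

$$
m_r=m\,\frac{\sin(\pi r/N)}{\sin(\pi/N)}.
$$

A rank one kink joins $\alpha$ to any $\beta$ in the fusion product $\alpha\times\Box$. Hence $\sum_\beta d_\beta=d\,d_\alpha$.

An adjoint operator creates states whose total rank is zero modulo $N$. The lightest are the pairs $(1,N-1)$. The next are four kinks for $N=2$, three kinks for $N=3$, and the pairs $(2,N-2)$ for $N\ge4$. This gives $s_1$.

The field $\Phi_\Box$ creates states of total rank one modulo $N$. After the single kink come three kinks for $N=2$, and the pair $(2,N-1)$ for $N\ge3$. Adding one kink in the other parity sector gives $s_2$. Coset excitations can only increase the invariant mass, so they do not lower either bound.

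### 2. S-Matrices

The S-matrix is the tensor product of the SU(N) Thirring S-matrix and the minimal restricted solid-on-solid (RSOS) matrix at level $k$ [14–16]. We abbreviate

$$
n=N+k,\qquad b=\frac xN,\qquad u=\frac\theta{i\pi},\qquad\epsilon=\frac\pi n,\qquad\zeta=\frac{N\epsilon}2,
$$

and define

$$
E[\varphi](\theta)=\exp\left\{2\int_0^\infty\frac{dx}x\,\varphi(x)\sinh ux\right\}.
$$

Constant phases will not matter. Up to such a phase, the Thirring eigenvalue in the adjoint channel of $\Box\otimes\bar\Box$ is $E[\varphi_T]$, where [4]

$$
\varphi_T=\frac{e^b\sinh b}{\sinh x}. \tag{A1}
$$

In an orthonormal basis, the RSOS factor for two rank one kinks is [15]

$$
\frac{Y(u)}{\sin\epsilon}\left[\sin(\epsilon-\zeta u)+\mathsf e\,\sin\zeta u\right].
$$

The Hecke generator $\mathsf e$ has eigenvalues $0$ and $2\cos\epsilon$ in the symmetric and antisymmetric channels. Equations (3.6) and (3.8) of Ref. [15] read

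$$
\ln Y(u)=\int_0^\infty\frac{dx}x\,\frac{\cosh kb\,\sinh ux-\cosh[(n-2)b]\,\big(\sinh[(u-1)x]+\sinh x\big)}{\sinh nb\,\sinh x},
$$

$$
Y(1-u)\,Y(1+u)=\frac{\sin^2\epsilon}{\sin\zeta(1-u)\,\sin\zeta(1+u)}. \tag{A2}
$$

Crossing replaces $u$ by $1-u$ and maps the two operators to the channel $\Box\otimes\bar\Box$. The identity becomes an operator with eigenvalue $d=\sin N\epsilon/\sin\epsilon$ on the singlet and zero on the adjoint. The generator $\mathsf e$ acts on the singlet by its partial trace $\sin[(N-1)\epsilon]/\sin\epsilon$, and on the adjoint by a constant. We use the identity

$$
\sin N\epsilon\,\sin[\epsilon-\zeta(1-u)]+\sin[(N-1)\epsilon]\,\sin\zeta(1-u)=\sin\epsilon\,\sin\zeta(1+u).
$$

The RSOS eigenvalues in the adjoint and singlet channels are then, up to constant phases,

$$
\Sigma_{\rm adj}=Y(1-u)\,\frac{\sin\zeta(1-u)}{\sin\epsilon},\qquad
\Sigma_0=\Sigma_{\rm adj}\,\frac{\sin\zeta(1+u)}{\sin\zeta(1-u)}.
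$$

The standard integral

$$
\int_0^\infty\frac{dx}x\,\frac{\cosh Ax-\cosh A'x}{\sinh cx}=\ln\frac{\cos(\pi A'/2c)}{\cos(\pi A/2c)}
$$

gives

$$
\frac{\sin\zeta(1+u)}{\sin\zeta(1-u)}=E\left[\frac{\sinh kb}{\sinh nb}\right]. \tag{A3}
$$

By Eq. (A2), $\ln\Sigma_{\rm adj}$ is odd in $u$. Taking its odd part and using Eq. (A3), we obtain

$$
\ln\Sigma_{\rm adj}=\int_0^\infty\frac{dx}x\,\sinh ux\;\frac{\cosh[(n-2)b]-\cosh kb\cosh x-\sinh kb\sinh x}{\sinh nb\,\sinh x}.
$$

Since $x=Nb$, the numerator equals $-2\sinh[(n-1)b]\sinh b$. We now multiply by the Thirring eigenvalue and use

$$
e^b\sinh nb-\sinh[(n-1)b]=e^{nb}\sinh b.
$$

The full eigenvalues in the SU(N) adjoint channel are thus

$$
E[\varphi_K]\ \ \text{(RSOS adjoint)},\qquad E[\varphi_J]\ \ \text{(RSOS singlet)}, \tag{A4}
$$

with the kernels of Eq. (8).

### 3. Form Factors

The current leaves the vacuum label unchanged and couples to the RSOS singlet. The field $\Phi_{\rm adj}$ fuses this label with the adjoint and couples to the RSOS adjoint. Each channel occurs once in $\Box\otimes\bar\Box$. For a chiral component of spin $\mathsf h$, the two-kink amplitude is therefore a fixed tensor times $e^{\mathsf h\Theta}w(\theta)$. Here $\mathsf h=1$ for the current and $\mathsf h=h$ for $\Phi_{\rm adj}$. As is customary, we take the amplitudes of $\Phi_\Box$ and $\Phi_{\rm adj}$ allowed by these symmetries to be nonzero.

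The form factor axioms [17] impose the following conditions.

**(i)** The exchange and cyclicity equations give

$$
w(\theta+2\pi i)=e^{2\pi ia_0}\,\frac{w(\theta)}{E[\varphi](\theta)}. \tag{A5}
$$

The real constant $a_0$ collects all statistics and braiding phases. We will not need its value.

**(ii)** The function $w$ is analytic and exponentially bounded for $0\le{\rm Im}\,\theta\le2\pi$. A pole would require either a particle in the adjoint representation or a nonzero vacuum expectation value. For $N=2$ the kinks are identical, and $S(0)=-1$ forces $w(0)=0$.

**(iii)** Charge conjugation and the unitarity of exchange give $|w(\theta)|=|w(-\theta)|$ for real $\theta$.

We now show that these conditions and asymptotic freedom determine $w$ up to a constant. No separate minimality assumption is needed.

The function $f$ of Eq. (7) obeys $f(2\pi i-\theta)=f(\theta)$ and $f(\theta)=E[\varphi]f(-\theta)$. It therefore solves Eq. (A5) with $a_0=0$. It has no zeros in the strip, apart from the simple zeros at $0$ and $2\pi i$ for $N=2$, which $w$ shares. The ratio $w/f$ thus extends to an entire, quasi-periodic and exponentially bounded function. Such a function is a finite sum:

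$$
\frac{w(\theta)}{f(\theta)}=\sum_{a\in a_0+\mathbb Z}c_ae^{a\theta}. \tag{A6}
$$

The small-$x$ part of the integral (7) gives $|f|^2\sim e^{\varphi(0)|\theta|}$ at large real $\theta$, up to powers of $\theta$. The two values of $\varphi(0)$ are

$$
\varphi_K(0)=\frac1{N(N+k)},\qquad\varphi_J(0)=\frac{Nk+1}{N(N+k)}.
$$

Next, positivity bounds the correlator at imaginary time $\tau$ from below by a constant times

$$
\int d\theta\,|w(\theta)|^2K_{2\mathsf h}(\mu(\theta)\tau).
$$

At short distances the correlator behaves as $\tau^{-2\mathsf h}$, at most up to logarithms. Restrict the integral to $\mu\tau<1$, where $K_{2\mathsf h}(\mu\tau)\ge{\rm const}\,(\mu\tau)^{-2\mathsf h}$. It follows that $|w|^2$ cannot grow faster than $e^{\mathsf h|\theta|}$, up to powers. The extreme exponents in Eq. (A6) therefore satisfy

$$
a_{\max}-a_{\min}\le\mathsf h-\varphi(0)<1. \tag{A7}
$$

The exponents differ by integers, so only one term survives. Condition (iii) then sets $a=0$. Hence $w\propto f_J$ for the current and $w\propto f_K$ for $\Phi_{\rm adj}$. Both solutions obey the growth bound, since $\varphi_J(0)<1$ and $\varphi_K(0)<h$.

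It remains to normalize the current. We use states with $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. The charge fixes the diagonal one-kink matrix element of $j^{0,a}$ to be $m\cosh\theta\;t^a$. Crossing a kink between vacua $\alpha$ and $\beta$ supplies the factor $\sqrt{d_\beta/d_\alpha}$, the same factor that enters the crossing of the S-matrix [18]. Since $f_J(i\pi)=1$, we obtain, up to a phase,

$$
\langle\alpha|j^{0,a}|K_{\alpha\beta}(\theta_1)K_{\beta\alpha}(\theta_2)\rangle=\sqrt{\frac{d_\beta}{d_\alpha}}\;t^a\,m\sinh\Theta\,f_J(\theta). \tag{A8}
$$

Current conservation replaces $\sinh\Theta$ by $\cosh\Theta$ for $j^1$. Summing the squared isotopic factors over $\beta$ and the SU(N) indices gives $d\,{\rm tr}(t^at^a)=d/2$, independently of $\alpha$. For $N=2$ the phase space of identical kinks supplies a further factor $1/2$. This is the weight $\nu d/2$ used in Eq. (9).
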